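\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,enumerate,bbm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\edom}{edom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\newcommand{\edomst}{\edom^{\mathrm{st}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rr}{\mathbbm{r}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\agp}{\cA\langle x\rangle}
\newcommand{\ags}{\cA\langle\!\langle x\rangle\!\rangle}
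\newcommand{\rf}{\F(\!\langle z\rangle\!)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Matrix coefficient realizations from one pencil]{Matrix coefficient realizations of noncommutative rational functions from a single pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vol\v{c}i\v{c} proved that a noncommutative rational function has totally reduced realizations about generic matrix points, that they describe its stable extended domain, and that the least dimension of a realization is the same about all points of the domain. We give a short proof of these results, in which the genericity assumption is not needed. The realizations about all points are read off from one minimal Cohn--Reutenauer representation with scalar coefficients. This is possible because functions that are linearly independent over the scalars stay independent over matrices. The domain is then determined by a single $3\times3$ block triangular evaluation.
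\end{abstract}

\maketitle

\section{Introduction}

A noncommutative rational function $\rr$ in $z=(z_1,\dots,z_g)$ over a field $\F$ can be written as a rational expression in many unrelated ways, so its domain and its complexity are hard to see from any one of them. Both become visible after a linearization. Cohn and Reutenauer \cite{CR94,CR99} use \emph{linear representations}
\begin{equation}\label{e:rep}
\rr=\uu L^{-1}\vv,\qquad L=L_0+L_1z_1+\cdots+L_gz_g,
\end{equation}
where $\uu\in\F^{1\times d}$, $\vv\in\F^{d\times1}$, $L_j\in M_d(\F)$, and the pencil $L$ is invertible over the free skew field. We call $d$ the \emph{size} of \eqref{e:rep}.

Vol\v{c}i\v{c} \cite{Vol18} introduced a local counterpart, modeled on the theory of rational series \cite{BR}. He expands $\rr$ into a power series about a point $p\in M_m(\F)^g$ of its domain and studies \emph{realizations}
\begin{equation}\label{e:real}
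\rr(p+x)=\cc\,(I_n-A(x))^{-1}\bb,
\end{equation}
where $\cc$ and $\bb$ have entries in $M_m(\F)$, and the entries of $A$ are sums of terms $ax_jb$ with $a,b\in M_m(\F)$. The analog of a controllable and observable realization is called \emph{totally reduced} (Definition \ref{d:real}). The difficulty is that modules over $M_m(\F)$ need not be free. As a result, a minimal realization of a general series with matrix coefficients need not be totally reduced.

The purpose of this note is to show that, for expansions of noncommutative rational functions, the difficulty disappears if one starts from \eqref{e:rep}.

\subsection{Main result and reader's guide}

We prove the following theorem.

\begin{thm}\label{t:main}
Let $\rr$ be a noncommutative rational function, let $d$ be the least size of a linear representation of $\rr$, and let $p\in\dom_m\rr$ be arbitrary.
\begin{enumerate}[\rm(1)]
\item There is a totally reduced realization of $\rr$ about $p$ of dimension $d$.
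\item Every realization of $\rr$ about $p$ has dimension at least $d$, with equality if and only if it is totally reduced. In particular, the minimal dimension depends neither on $p$ nor on $m$.
\item If $(\cc,A,\bb)$ is a totally reduced realization of $\rr$ about $p$, then for all $s\in\N$,
$$\edomst_{ms}\rr=\dom_{ms}\rr=\left\{q\in M_{ms}(\F)^g\colon \det\big(I-A(q-I_s\otimes p)\big)\neq0\right\}.$$
\item Let $r$ be an expression for $\rr$ that is defined at $p$. One left and one right reduction step turn the standard realization of $r$ about $p$ into a totally reduced one.
\end{enumerate}
\end{thm}

This contains the three main results of \cite{Vol18}. Parts (1) and (4), for $p$ in some nonempty Zariski open set, are \cite[Theorem 5.5]{Vol18}. The last sentence of (2) is \cite[Theorem 5.10]{Vol18}, and the common dimension is called the \emph{Sylvester degree} there. The description of the stable extended domain in (3) is \cite[Corollary 5.9]{Vol18}. That this set equals the domain was shown later by Porat and Vinnikov \cite{PV2}.

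Section \ref{s:prelim} gives the definitions. Section \ref{s:rep} contains the two main steps: Lemma \ref{l:indep} on linear independence, and Proposition \ref{p:dom} on the domain. Parts (1)--(3) are deduced in Subsection \ref{ss:main}. The algorithm in (4) is recalled and analyzed in Subsection \ref{ss:alg}. Apart from elementary algebra, we take for granted only that noncommutative rational functions form a skew field.

\subsection{Differences with the earlier proofs}

In \cite{Vol18}, a reduction theory is built for series over simple Artinian rings. It is applied over the generic division algebra, and the outcome is specialized to matrix points, which is the source of the genericity assumption. The domain is found by iterating left and right shifts, and this rests on the theorem that stable extended domains are closed under direct sums \cite[Proposition 3.3]{Vol17}. The invariance of the dimension is then obtained by moving the center.

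Porat and Vinnikov work with Fornasini--Marchesini realizations. In \cite{PV1} they obtain controllable and observable ones about every point of the domain, by synthesis and Kalman decomposition, and show that the McMillan degree is independent of the center. In \cite{PV2} they determine the domain and the stable extended domain by means of the linearized lost-abbey conditions and the difference-differential calculus. They also deduce a version without a center, in the spirit of Cohn and Reutenauer.

We go in the opposite direction, and minimize once, over $\F$, before any center is chosen. Realizations about different points then never have to be compared. The proof needs no generic division algebras, polynomial identities, shift operators or lost-abbey conditions, and it does not use closure of the stable extended domain under direct sums.

Several ingredients are known, and we include their short proofs. Lemma \ref{l:inv} is \cite[Lemma 3.9]{Vol17}, and Lemma \ref{l:CR} is due to Cohn and Reutenauer. Lemma \ref{l:hankel} is the classical Hankel argument of Kalman, Sch\"utzenberger and Fliess \cite[Chapter 2]{BR}, with matrix versions in \cite{Vol18,PV1}. Lemma \ref{l:indep} is an elementary relative of the linear dependence theorem of \cite{CHSY}. The idea of detecting singularities on block triangular matrices comes from Kaliuzhnyi-Verbovetskyi and Vinnikov \cite{KVV09}. What we add is the use of Lemma \ref{l:indep} to pass from \eqref{e:rep} to \eqref{e:real}, and the direct proof of Proposition \ref{p:dom}.

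\section{Preliminaries}\label{s:prelim}

This section fixes the setting, which is that of \cite{Vol18}. The field $\F$ has characteristic $0$, and $e_{ij}$ denote matrix units. Topological terms refer to the Zariski topology, so nonempty open subsets of an affine space over $\F$ are dense. A statement holds for \emph{sufficiently divisible} $N$ if it holds for all multiples of some $N_0\in\N$.

\subsection{Rational functions and their domains}

A \emph{rational expression} $r$ is built from scalars and $z_1,\dots,z_g$ by sums, products and inverses. Let $\dom_m r\subseteq M_m(\F)^g$ be the open set where all the inverses in $r$ exist. Two expressions, each defined somewhere, are identified if they agree wherever both are defined. The resulting classes are the \emph{noncommutative rational functions}, and they form a skew field $\rf$ \cite{Ami,KVV12}.

For $f\in\rf$, the open set $\dom_m f$ is the union of the sets $\dom_m r$ over the expressions $r$ for $f$. We omit the subscript for the union over all $m$. If $q\in\dom_m f$ and $\sigma\in\GL_m(\F)$, then $f$ is defined at $\sigma q\sigma^{-1}$ and at each \emph{ampliation} $I_k\otimes q$, and
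\begin{equation}\label{e:nc}
f(\sigma q\sigma^{-1})=\sigma f(q)\sigma^{-1},\qquad f(I_k\otimes q)=I_k\otimes f(q).
\end{equation}
Hence the domains of finitely many functions meet in all sufficiently divisible sizes.

If $\dom_m f\neq\emptyset$, then $f$ is given on this set by a unique $m\times m$ matrix $f_{(m)}$ of commutative rational functions in the $gm^2$ entries of its argument. The \emph{extended domain} $\edom_m f$ is the open set where all entries of $f_{(m)}$ are regular. It is declared empty if $\dom_m f=\emptyset$. The \emph{stable extended domain} is
$$\edomst_m f=\{q\in M_m(\F)^g\colon I_k\otimes q\in\edom_{km}f\text{ for all }k\in\N\}\supseteq\dom_m f.$$

For $p\in M_m(\F)^g$ let $\cR_p=\{f\in\rf\colon p\in\dom f\}$. This is a subalgebra, evaluation at $p$ is a homomorphism on it, and an element with invertible value is a unit of $\cR_p$. The last property extends to matrices.

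\begin{lem}\label{l:inv}
If $M$ is a square matrix over $\cR_p$ and $M(p)$ is invertible, then $M$ is invertible over $\cR_p$.
\end{lem}

\begin{proof}
By the Cayley--Hamilton theorem there is $\varphi\in\F[t]$ such that $M'=\varphi(M)M=M\varphi(M)$ has value $I$ at $p$. The top left entry of $M'$ is a unit of $\cR_p$, and its Schur complement again has value $I$ at $p$. By induction on the size, $M'$ is invertible over $\cR_p$, and hence so is $M$.
\end{proof}

\subsection{Generalized series and realizations}

Let $\cA=M_m(\F)$, let $\agp$ be the free product of the $\F$-algebras $\cA$ and $\F\langle x_1,\dots,x_g\rangle$, and let $\ags$ be its completion with respect to the degree in $x$. Elements of $\agp$ are evaluated on $M_{ms}(\F)^g$ by reading each coefficient $a$ as $\iota(a)=I_s\otimes a$.

Let $S\in\ags$ and let $\alpha=(a^1,\dots,a^k)$, $k\ge0$, be a sequence in $\cA^g$. To define $S[\alpha]\in\cA$, take the part of $S$ of degree $k$, and in each monomial replace the $i$-th letter, say $x_j$, by $a^i_j$. The monomials of degree $k$ whose coefficients are matrix units span the elements of degree $k$, and they give the standard basis of the $k$-linear maps $(\cA^g)^k\to\cA$. Therefore
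\begin{equation}\label{e:coef}
S=0\iff S[\alpha]=0\text{ for all }\alpha.
\end{equation}

An expression $r$ defined at $p\in\cA^g$ has an \emph{expansion} $S=r(p+x)\in\ags$, because series with invertible constant term are invertible. Substituting $\xi=\sum_{i=1}^ke_{i,i+1}\otimes a^i$ for $x$ kills all terms of degree above $k$, and shows that $S[\alpha]$ is the top right block of $r(I_{k+1}\otimes p+\xi)$. So by \eqref{e:coef} the expansion depends only on the function represented by $r$. We obtain an algebra homomorphism $\cR_p\to\ags$, $f\mapsto\hat f$.

\begin{defn}\label{d:real}
A \emph{realization} of $\rr\in\cR_p$ about $p$ of \emph{dimension} $n$ consists of $\cc\in\cA^{1\times n}$, $\bb\in\cA^{n\times1}$ and a matrix $A\in\agp^{n\times n}$, homogeneous of degree $1$, such that $\hat\rr=\cc(I-A)^{-1}\bb$. Its \emph{obstruction modules} are
$$\cU^L=\{\ba\in\cA^{1\times n}\colon\ba(I-A)^{-1}\bb=0\},\qquad
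\cU^R=\{\ba\in\cA^{n\times1}\colon\cc(I-A)^{-1}\ba=0\}.$$
The realization is \emph{totally reduced} if both are zero.
\end{defn}

In \cite{Vol18} the same conditions are written word by word, using the geometric series for $(I-A)^{-1}$. We allow empty matrices, which count as invertible, so that $d=0$ for $\rr=0$.

\section{Linear representations}\label{s:rep}

In this section we study \emph{minimal} linear representations, that is, those of least size. Minimality gives linear independence over $\F$. We strengthen this to independence over matrices, and then use it to find the domain.

\subsection{Minimization}

The first lemma is taken from \cite[Section 1]{CR99} and \cite[Proposition 4.7]{CR94}.

\begin{lem}\label{l:CR}
Every $\rr\in\rf$ has a linear representation. If $\rr=\uu L^{-1}\vv$ is minimal, then the entries of $L^{-1}\vv$ are linearly independent over $\F$, and so are the entries of $\uu L^{-1}$.
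\end{lem}

\begin{proof}
Scalars have representations of size $1$, and $z_j$ is the top right entry of $\left(\begin{smallmatrix}1&-z_j\\0&1\end{smallmatrix}\right)^{-1}$. Let $\rr=\uu L^{-1}\vv$ and $\rr'=\uu'(L')^{-1}\vv'$. The direct sum represents $\rr+\rr'$, and
$$\rr\rr'=\begin{pmatrix}\uu&0\end{pmatrix}
\begin{pmatrix}L&-\vv\uu'\\0&L'\end{pmatrix}^{-1}
\begin{pmatrix}0\\ \vv'\end{pmatrix},\qquad
\rr^{-1}=\begin{pmatrix}0&1\end{pmatrix}
\begin{pmatrix}L&-\vv\\ \uu&0\end{pmatrix}^{-1}
\begin{pmatrix}0\\1\end{pmatrix},$$
the latter for $\rr\neq0$. This proves existence.

Suppose the $d$ entries of $L^{-1}\vv$ are dependent. After replacing $(\uu,L)$ by $(\uu Q,LQ)$ for a suitable $Q\in\GL_d(\F)$, the last entry is $0$. Let $\ff$ be the column of the other entries, and let $\uu'$ and $L'$ be $\uu$ and $L$ without their last columns. Then $\rr=\uu'\ff$ and $L'\ff=\vv$. As $L'$ has rank $d-1$ over the skew field $\rf$, some $d-1$ of its rows form an invertible pencil $L''$. If $\vv''$ is the corresponding part of $\vv$, then $\rr=\uu'(L'')^{-1}\vv''$, contradicting minimality. The argument for $\uu L^{-1}$ is symmetric.
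\end{proof}

\subsection{From scalar to matrix coefficients}

The next lemma replaces the module theory over $M_m(\F)$. The point is that conjugation splits a relation with matrix coefficients into relations with scalar coefficients.

\begin{lem}\label{l:indep}
Let $f_1,\dots,f_n\in\rf$ be linearly independent over $\F$, and set $D_N=\bigcap_i\dom_Nf_i$.
\begin{enumerate}[\rm(1)]
\item Let $N$ be sufficiently divisible. If $a_i\in M_N(\F)$ and $\sum_ia_if_i(q)=0$ for all $q$ in a nonempty open subset of $D_N$, then all $a_i$ are zero.
\item If $p\in D_m$, then the expansions $\hat f_1,\dots,\hat f_n$ about $p$ are left linearly independent over $\cA$.
\end{enumerate}
Both statements also hold with the coefficients on the right.
\end{lem}

\begin{proof}
(1) Consider only sizes $N$ with $D_N\neq\emptyset$. Let $K_N$ be the space of all $\lambda\in\F^n$ such that $\sum_i\lambda_if_i$ vanishes on $D_N$. Ampliation gives $K_{kN}\subseteq K_N$. Choose $N_0$ with $\dim K_{N_0}$ least. Then $K_{N_0}=K_{N_0N}\subseteq K_N$ for every $N$, so each $\lambda\in K_{N_0}$ satisfies $\sum_i\lambda_if_i=0$ in $\rf$. Thus $K_N=0$ for every multiple $N$ of $N_0$.

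For such $N$, the given relation holds on all of $D_N$ by density. Replacing $q$ by $\sigma q\sigma^{-1}$ and using \eqref{e:nc} we get
$$\sum_ia_i\,\sigma f_i(q)=0\qquad(q\in D_N)$$
for all invertible $\sigma$, and so by linearity for all $\sigma\in M_N(\F)$. For $\sigma=e_{k\ell}$, the $j$-th row of the left side is the $\ell$-th row of $\sum_i(a_i)_{jk}f_i(q)$. Since $\ell$ is arbitrary, $\big((a_i)_{jk}\big)_i\in K_N=0$ for all $j,k$.

(2) Suppose $\sum_ia_i\hat f_i=0$ with $a_i\in\cA$. Take $N=ms$ as in (1) and expressions $r_i$ for $f_i$ defined at $p$. Let $q$ lie in the nonempty open set $\bigcap_i\dom_Nr_i$. The substitution $x=t(q-\iota(p))$ is a homomorphism $\ags\to M_N(\F[[t]])$. It sends $\hat f_i$ to the Taylor series of the rational matrix function $\rho_i(t)=r_i\big(\iota(p)+t(q-\iota(p))\big)$. Hence $\sum_i\iota(a_i)\rho_i=0$. Setting $t=1$ gives $\sum_i\iota(a_i)f_i(q)=0$, and (1) applies.

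The right-hand versions are symmetric.
\end{proof}

\subsection{The stable extended domain}

For $q\in M_N(\F)^g$ we have $L(q)=L_0\otimes I_N+\sum_jL_j\otimes q_j$. We keep writing $\uu,\vv$ for $\uu\otimes I_N,\vv\otimes I_N$.

\begin{prop}\label{p:dom}
Let $\rr=\uu L^{-1}\vv$ be a minimal linear representation, of size $d$. Then for all $N$,
$$\dom_N\rr=\edomst_N\rr=\Omega_N,\qquad\text{where }\ \Omega_N=\{q\in M_N(\F)^g\colon\det L(q)\neq0\}.$$
\end{prop}

\begin{proof}
By Lemma \ref{l:inv}, $\Omega_N$ is the common domain of the entries of $L^{-1}$ in size $N$, and on it the value of $L^{-1}$ is $L(q)^{-1}$. Hence $\Omega_N\subseteq\dom_N\rr\subseteq\edomst_N\rr$.

Now let $q\in\edomst_N\rr$. Ampliating $q$ preserves this hypothesis and does not affect the invertibility of $L(q)$. So we may assume that $\Omega_N\neq\emptyset$ and, by Lemma \ref{l:CR}, that Lemma \ref{l:indep}(1) applies in size $N$ to the entries of $L^{-1}\vv$ and to those of $\uu L^{-1}$.

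Let $T$ be a $g$-tuple of $N\times N$ matrices of independent commuting variables. For $X,Y,P\in M_N(\F)^g$ put
$$Z(T)=\begin{pmatrix}X&P-T&0\\0&T&P-T\\0&0&Y\end{pmatrix}.$$
The condition $Z(q)\in\edom_{3N}\rr$ is open in $(X,Y,P)$. It holds at $(q,q,q)$, where $Z(q)=I_3\otimes q$, and therefore at some point of the dense set $\Omega_N^3$. Thus we can fix $P\in\Omega_N$ and a nonempty open set $W\subseteq\Omega_N^2$ such that it holds for all $(X,Y)\in W$.

The matrices of rational functions $\rr_{(3N)}$ and $\uu L(\,\cdot\,)^{-1}\vv$ agree on $\Omega_{3N}$, so they are equal. For $(X,Y)\in W$ we may substitute $Z(T)$ into both. Indeed, the reduced denominators of the first do not vanish at $Z(q)$, and for the second we have $\det L(Z(T))=\det L(X)\det L(T)\det L(Y)\neq0$. It follows that $\uu L(Z(T))^{-1}\vv$ is regular at $T=q$.

After a shuffle of tensor factors, $L(Z(T))$ is block bidiagonal, with diagonal blocks $L(X),L(T),L(Y)$ and both superdiagonal blocks equal to $L(P)-L(T)$. So the top right block of $\uu L(Z(T))^{-1}\vv$ is
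$$\Phi_{X,Y}(G):=\uu L(X)^{-1}\,G\,L(Y)^{-1}\vv,$$
where
\begin{equation}\label{e:G}
\begin{split}
G&=\big(L(P)-L(T)\big)L(T)^{-1}\big(L(P)-L(T)\big)\\
&=L(P)L(T)^{-1}L(P)-2L(P)+L(T).
\end{split}
\end{equation}

Suppose that a constant matrix $E\in M_{dN}(\F)$ satisfies $\Phi_{X,Y}(E)=0$ for all $(X,Y)\in W$, and hence for all $(X,Y)\in\Omega_N^2$. Lemma \ref{l:indep}(1) with $Y$ varying gives $\uu L(X)^{-1}E=0$, and then with $X$ varying it gives $E=0$. Therefore the entries of the linear maps $\Phi_{X,Y}$, $(X,Y)\in W$, span the dual of $M_{dN}(\F)$.

Consequently each entry of $G$ is an $\F$-linear combination of entries of the matrices $\Phi_{X,Y}(G)$ with $(X,Y)\in W$, and so is regular at $q$. Since $L(P)$ is invertible, \eqref{e:G} shows that $L(T)^{-1}$ is regular at $q$. Its value there is an inverse of $L(q)$.
\end{proof}

\section{Realizations of noncommutative rational functions}\label{s:real}

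In this section we prove Theorem \ref{t:main}. Fix $\rr\in\rf$ and $p\in\dom_m\rr$, and let $S=\hat\rr$ be the expansion about $p$.

\subsection{The Hankel matrix}

Let $\sH=(S[\alpha\beta])_{\alpha,\beta}$, where $\alpha,\beta$ run over the finite sequences in $\cA^g$ and $\alpha\beta$ is their concatenation. We regard $\sH$ as an infinite matrix over $\F$.

\begin{lem}\label{l:hankel}
Let $(\cc,A,\bb)$ be a realization of $\rr$ about $p$ of dimension $n$.
\begin{enumerate}[\rm(1)]
\item $\rk\sH\le mn$, with equality if and only if the realization is totally reduced.
\item If $\cU^L=0$, then $\dim_\F\cU^R=m(mn-\rk\sH)$.
\item If $(\cc,A,\bb)$ and $(\cc',A',\bb')$ are totally reduced realizations of $\rr$ about $p$, then $A'=QAQ^{-1}$ for some $Q\in\GL_n(\cA)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha=(a^1,\dots,a^k)$ let $A_\alpha=A(a^1)\cdots A(a^k)=(I-A)^{-1}[\alpha]\in M_{mn}(\F)$. Let $\sO$ be the block column $(\cc A_\alpha)_\alpha$ and $\sC$ the block row $(A_\beta\bb)_\beta$. Then $\sH=\sO\sC$ factors through $\F^{mn}$, and \eqref{e:coef} gives
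$$\cU^L=\{\ba\in\F^{m\times mn}\colon\ba\sC=0\},\qquad\cU^R=\{\ba\in\F^{mn\times m}\colon\sO\ba=0\}.$$
Thus $\cU^L=0$ if and only if $\sC$ is surjective, and $\dim_\F\cU^R=m\dim\ker\sO$. This proves (1) and (2).

In (3), the maps $\sO$ and $\sO'$ are injective, and both have the same image as $\sH$. So $\sO=\sO'Q$ with $Q$ invertible, and then $\sC'=Q\sC$. For $a\in\cA^g$ we have
$$\sO'QA(a)\sC=\big(S[\alpha a\beta]\big)_{\alpha,\beta}=\sO'A'(a)Q\sC.$$
Cancelling $\sO'$ and $\sC$ gives $QA(a)=A'(a)Q$, so $QA=A'Q$ by \eqref{e:coef}.
\end{proof}

\subsection{Totally reduced realizations and the Sylvester degree}\label{ss:main}

It now suffices to expand a minimal pencil about $p$.

\begin{proof}[Proof of Theorem \ref{t:main}(1)--(3)]
Let $\rr=\uu L^{-1}\vv$ be minimal. By Proposition \ref{p:dom}, $L(p)$ is invertible, so $L^{-1}$ has entries in $\cR_p$ by Lemma \ref{l:inv}. Its expansion is $L(p+x)^{-1}$. Set
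$$\cc_0=\uu,\qquad A_0=-L(p)^{-1}\sum_{j=1}^gL_jx_j,\qquad\bb_0=L(p)^{-1}\vv.$$
Then $I-A_0=L(p)^{-1}L(p+x)$, and hence
$$(I-A_0)^{-1}\bb_0=L(p+x)^{-1}\vv,\qquad\cc_0(I-A_0)^{-1}=\uu L(p+x)^{-1}L(p).$$
So $(\cc_0,A_0,\bb_0)$ is a realization of $\rr$ of dimension $d$. By Lemmas \ref{l:CR} and \ref{l:indep}(2), both of its obstruction modules are zero. This proves (1).

Lemma \ref{l:hankel}(1) now gives $\rk\sH=md$. Applied to an arbitrary realization, it gives (2).

Finally, let $(\cc,A,\bb)$ be totally reduced. By Lemma \ref{l:hankel}(3) we have $A=QA_0Q^{-1}$. So for $q\in M_{ms}(\F)^g$, with $\iota$ applied entrywise,
$$I-A(q-\iota(p))=\iota(Q)\,L(\iota(p))^{-1}L(q)\,\iota(Q)^{-1}.$$
This matrix is invertible exactly when $L(q)$ is, and (3) follows from Proposition \ref{p:dom}.
\end{proof}

\begin{exa}
The function $\rr=(z_1z_2-z_2z_1)^{-1}$ is the top left entry of the inverse of
$$L=\begin{pmatrix}0&z_1&z_2\\-z_2&1&0\\z_1&0&1\end{pmatrix}.$$
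The first column of $L^{-1}$ has entries $\rr,z_2\rr,-z_1\rr$, and the first row has entries $\rr,-\rr z_1,-\rr z_2$. Both triples are independent over $\F$, which is the only consequence of minimality used above. So $L$ yields a totally reduced realization of dimension $3$ about every point of $\dom\rr$; compare \cite[Example 5.3]{Vol18}.
\end{exa}

\subsection{The reduction algorithm}\label{ss:alg}

It remains to show that the particular procedure of \cite{Vol18} succeeds about every point. We call $\hh=(I-A)^{-1}\bb$ the \emph{state} of a realization. It is the unique solution of $\hh=\bb+A\hh$, and $S=\cc\hh$.

A \emph{left reduction step} \cite[Proposition 4.7]{Vol18} chooses a maximal left $\cA$-linearly independent subset of $\cU^L$, and a matrix $Q\in\GL_n(\cA)$ whose last rows are this subset. It passes to $(\cc Q^{-1},QAQ^{-1},Q\bb)$ and deletes the coordinates belonging to those rows. These coordinates of the new state $Q\hh$ are zero. Hence the result is again a realization of $\rr$, and its state consists of the remaining coordinates. A \emph{right reduction step} is defined symmetrically.

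A finitely generated $\cA$-module is semisimple, and it is free if and only if its dimension over $\F$ is divisible by $m^2$. So in a free one, every maximal independent subset is a basis. In particular, if $\cU^L$ is free, then the left obstruction module after a left step is zero.

The \emph{standard realization} of an expression \cite[Subsection 3.3]{Vol18} is built by the following rules. Here $(\cc_i,A_i,\bb_i)$ realizes $\rr_i$, which has expansion $S_i$, and $\hh_i$ is its state. With each rule we record the state, which one checks by substituting it into $\hh=\bb+A\hh$.
\begin{enumerate}[(a)]
\item The constant $1$ has the realization $(1,0,1)$, with $\hh=1$. Multiplication by a scalar rescales $\cc$ or $\bb$, and so at most rescales $\hh$.
\item For the letter $z_j$,
$$\cc=\begin{pmatrix}1&p_j\end{pmatrix},\quad
A=\begin{pmatrix}0&x_j\\0&0\end{pmatrix},\quad
\bb=\begin{pmatrix}0\\1\end{pmatrix},\quad
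\hh=\begin{pmatrix}1&-p_j\\0&1\end{pmatrix}\begin{pmatrix}\hat z_j\\1\end{pmatrix}.$$
\item For $\rr_1+\rr_2$ one takes the direct sum, and $\hh$ is $\hh_1$ stacked on $\hh_2$.
\item For $\rr_1\rr_2$,
\begin{gather*}
\cc=\begin{pmatrix}\cc_1&\cc_1\bb_1\cc_2\end{pmatrix},\quad
A=\begin{pmatrix}A_1&A_1\bb_1\cc_2\\0&A_2\end{pmatrix},\quad
\bb=\begin{pmatrix}0\\ \bb_2\end{pmatrix},\\
\hh=\begin{pmatrix}(\hh_1-\bb_1)S_2\\ \hh_2\end{pmatrix}
=\begin{pmatrix}I&-\bb_1\cc_2\\0&I\end{pmatrix}\begin{pmatrix}\hh_1S_2\\ \hh_2\end{pmatrix}.
\end{gather*}
\item For $\rr_1^{-1}$, where $a=\cc_1\bb_1=\rr_1(p)$ is invertible,
\begin{gather*}
\cc=\begin{pmatrix}-a^{-1}\cc_1&a^{-1}\end{pmatrix},\quad
A=\begin{pmatrix}A_1(I-\bb_1a^{-1}\cc_1)&A_1\bb_1a^{-1}\\0&0\end{pmatrix},\quad
\bb=\begin{pmatrix}0\\1\end{pmatrix},\\
\hh=\begin{pmatrix}(\hh_1-\bb_1)S_1^{-1}\\1\end{pmatrix}
=\begin{pmatrix}I&-\bb_1\\ \cc_1&0\end{pmatrix}\begin{pmatrix}\hh_1S_1^{-1}\\S_1^{-1}\end{pmatrix}.
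\end{gather*}
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t:main}(4)]
The square matrices in the formulas for $\hh$ are invertible over $\cA$; in (e) the Schur complement is $a$. By induction on the expression, the state of the standard realization therefore has the form $\hh=R\,\hat\ff$, where $R\in\GL_n(\cA)$ and $\ff$ is a column over $\cR_p$. After absorbing a matrix from $\GL_n(\F)$ into $R$, the first $k$ entries of $\ff$ are independent over $\F$ and the others are zero. By Lemma \ref{l:indep}(2), $\ba\hh=0$ if and only if the first $k$ entries of $\ba R$ vanish. Thus $\cU^L$ is free of rank $n-k$.

The left step therefore yields a realization of dimension $k$ whose left obstruction module is zero. Since $\rk\sH=md$, Lemma \ref{l:hankel}(2) shows that its right obstruction module has dimension $m^2(k-d)$, and so is free of rank $k-d$. The right step then yields a realization of dimension $d$, which is totally reduced by Theorem \ref{t:main}(2).
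\end{proof}

\end{document}
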